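\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[left=3.2cm, right=3.2cm, bottom=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label={\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\HKR}{\mathrm{HKR}}
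\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hdr}[1]{\widehat{L\Omega}{}^{*}_{#1}}
\newcommand{\Lt}{(\!(t)\!)}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\title{Periodic Cyclic Homology with Bounded Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a derived scheme over an animated commutative ring $k$. In characteristic $0$, Bals identified the periodic cyclic homology of $X$ with the periodized Hodge completed derived de Rham complex. We show that such an identification of filtered $\mathbb E_\infty$-algebras exists as soon as $(d+1)!$ is invertible in $k$, where $d$ bounds the projective amplitude of the cotangent complex plus the length of an affine cover. The dimension of $X$ plays no role, and the number $(d+1)!$ is optimal for every $d$. In particular, the computation of Loday--Quillen holds for smooth algebras over every ground ring, and its periodic version holds for local complete intersection algebras once $2$ is invertible.
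\end{abstract}

\maketitle

\section{Introduction}

For an algebra $R$ over a commutative ring $k$, the circle acts on the Hochschild homology $\HH(R/k)$, and the Tate construction of this action is the periodic cyclic homology $\HP(R/k)$. Since the work of Connes \cite{Con85} it has been regarded as the non-commutative counterpart of de Rham cohomology. In characteristic $0$ the comparison was made precise by Loday and Quillen \cite{LQ84} for smooth algebras, and by Bals in general. Write $\hdr{X/k}$ for the Hodge completed derived de Rham complex and put
\[\hdr{X/k}\Lt:=\lim_m\,\big(L\Omega^{\leq m}_{X/k}\big)^{tS^1},\]
formed for the trivial action on affines and extended by Zariski descent.

\begin{theorem}[{\cite[Theorem 1.2, Proposition 4.5]{Bal23}}]\label{bals}
If $k$ is an animated commutative $\Q$-algebra and $X$ is a derived $k$-scheme, then $\HP(X/k)\simeq\hdr{X/k}\Lt$ as commutative algebras. The underlying module is $\prod_{n\in\Z}\hdr{X/k}[2n]$.
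\end{theorem}

Over an arbitrary base there is still the HKR-filtration on $\HP(X/k)$, with graded pieces $\hdr{X/k}[2n]$ \cite{BMS19,Ant19,BL22}. Antieau, Bhatt and Mathew \cite{ABM21} showed that it need not split in characteristic $p$. The splitting results known to us bound a dimension. Yekutieli \cite{Yek02} decomposes the Hochschild homology of smooth schemes of dimension less than $p$. Corti\~nas \cite{Cor00} treats the Hochschild homology of complete intersection algebras over any ring, but their cyclic homology only in embedding dimension at most $2$. Matsumoto \cite{Mat26} splits the $p$-adic periodic cyclic homology groups of a smooth proper scheme over a $p$-adic ring of integers with ramification index $e$, provided that $2e\dim X<p-1$.

In this paper we determine which primes have to be inverted in Theorem \ref{bals}. The answer is expressed by a homological invariant.

\begin{definition}\label{delta}
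Let $\delta(X/k)\in\N\cup\{\infty\}$ be the infimum of the integers $d$ with the following property. There is an open cover $U_0,\dots,U_c$ of $X$ with $c\leq d$ such that, for every non-empty $S\subset\{0,\dots,c\}$, the intersection $U_S=\bigcap_{i\in S}U_i$ is affine and $L_{U_S/k}$ has projective amplitude at most $d+1-|S|$.
\end{definition}

For affine $X$ we have $\delta\leq d$ whenever $L_{X/k}$ has projective amplitude at most $d$. So $\delta=0$ for smooth algebras and $\delta\leq1$ for local complete intersection algebras, in any dimension. A smooth separated scheme covered by $c+1$ affines has $\delta\leq c$.

\begin{theorem}\label{main}
Let $k$ be an animated commutative ring and $X$ a derived $k$-scheme. Assume that every prime $p\leq\delta(X/k)+1$ is invertible in $\pi_0k$. Then there is an equivalence
\[\HP(X/k)\simeq\hdr{X/k}\Lt\]
of Hodge filtered commutative algebras over $k^{tS^1}$. In particular $\HP(X/k)\simeq\prod_{n\in\Z}\hdr{X/k}[2n]$.
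\end{theorem}

The Hodge filtration on the left is recalled in Construction \ref{filtrations}. The case $\delta=\infty$ is Theorem \ref{bals}. For finite $\delta$ the equivalence depends on choices.

The proof rests on two facts. If $m!$ is invertible, there is a natural multiplicative comparison on polynomial algebras in at most $m$ variables. And an algebra whose cotangent complex has projective amplitude at most $m-1$ is, for $m\geq2$, a retract of a colimit of such polynomial algebras. The same comparison describes the HKR-filtration, which extends \cite[Theorem 1.3]{Bal23}.

\begin{theorem}\label{hkr}
In the situation of Theorem \ref{main}, the equivalence identifies the HKR-filtration with the filtration by partial products,
\[\Fil^i_\HKR\HP(X/k)\simeq\prod_{n\geq i}\hdr{X/k}[2n].\]
Hence the HKR-filtration is exhaustive if and only if $\hdr{X/k}$ is homologically bounded above.
\end{theorem}

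The cases $\delta\leq1$ are statements about ordinary rings.

\begin{corollary}\label{classical}
Let $k$ be a discrete commutative ring.
\begin{enumerate}
\item For every smooth $k$-algebra $R$ there is an isomorphism of graded rings $\HP_*(R/k)\cong H^{-*}_{\dR}(R/k)[t^{\pm1}]$ with $|t|=-2$. Moreover,
\[\HC_n(R/k)\cong\Omega^n_{R/k}/d\Omega^{n-1}_{R/k}\oplus H^{n-2}_\dR(R/k)\oplus H^{n-4}_\dR(R/k)\oplus\cdots.\]
\item Let $2\in k^\times$, and let $R$ be the quotient of $k[x_1,\dots,x_r]$ by an ideal that is locally generated by a regular sequence. Then $\HP_*(R/k)\cong(\pi_*\hdr{R/k})[t^{\pm1}]$ as graded rings.
\end{enumerate}
\end{corollary}

Finally, the hypothesis of Theorem \ref{main} cannot be weakened for any value of $\delta$.

\begin{theorem}\label{sharp}
Let $\Lambda$ be a commutative ring and $d\geq0$.
\begin{enumerate}
\item The equivalence of Hodge filtered algebras in Theorem \ref{main} exists for all animated $\Lambda$-algebras $k$ and all $X$ with $\delta(X/k)\leq d$ if and only if $(d+1)!$ is invertible in $\Lambda$.
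\item If $d!$ is not invertible in $\Lambda$, there are a field $\kappa$ over $\Lambda$ and a smooth $\kappa$-scheme $X$ with $\delta(X/\kappa)\leq d$ whose HKR-filtration does not even split additively.
\end{enumerate}
\end{theorem}

This settles the filtered multiplicative problem. If one asks only for an additive splitting of the HKR-filtration, then inverting $d!$ is necessary and inverting $(d+1)!$ is sufficient. We do not know whether the prime $p=d+1$ is needed for that weaker statement. The first open case is that of complete intersection algebras at the prime $2$.

\subsection{Outline}
In Section \ref{formality} we introduce splittings and construct a natural one in few variables (Proposition \ref{sigma}). In Section \ref{mainsection} we show that splittings exist under the hypothesis of Theorem \ref{main}, and deduce Theorems \ref{main} and \ref{hkr} and Corollary \ref{classical}. Section \ref{mult} contains the examples for Theorem \ref{sharp}. Appendix \ref{approx} proves the approximation by polynomial algebras in few variables, and Appendix \ref{lifting} proves two lifting lemmas.

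\subsection{Notation}
We work with $\infty$-categories and grade homologically. Tensor products and exterior powers are derived, and commutative algebra means $\mathbb E_\infty$-algebra. We write $\Poly_k^{\leq m}$ for the full subcategory of animated $k$-algebras on the $k[x_1,\dots,x_a]$ with $a\leq m$.

A connective module has \emph{projective amplitude} at most $d$ if every map from it to a $(d+1)$-connective module is null. It then has Tor-amplitude in $[0,d]$, and its $a$-th exterior power has Tor-amplitude in $[0,ad]$.

A \emph{filtered algebra} is a commutative algebra in complete, decreasing, $\N$-indexed filtrations, with the completed Day convolution. The functor $\gr$ is conservative and symmetric monoidal, and it preserves limits and colimits. For a filtered algebra $A$, the filtered algebra $A/F^{m+1}$ has the same graded pieces as $A$ in weights $\leq m$ and none above.

We use the Beilinson $t$-structure \cite[Theorem 5.4]{BMS19}. Its connective covers satisfy $\gr^a\tau^B_{\geq n}=\tau_{\geq n-a}\gr^a$, it is compatible with the tensor product, and its heart consists of cochain complexes.

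Let $t\in\pi_{-2}\Z^{hS^1}$ be the standard generator, and write $Mt^j$ for $M[-2j]$. If $M$ is bounded below with trivial action, then $M^{tS^1}\simeq\prod_{j\in\Z}Mt^j$ naturally in $M$.

\section{Formality in Few Variables}\label{formality}

We first recall the filtrations, following \cite[Sections 3 and 4]{Ant19}.

\begin{construction}\label{filtrations}
Let $k$ be discrete and $P$ a finitely generated polynomial $k$-algebra. The Whitehead tower $F^\bullet\HH(P/k)=\tau_{\geq\bullet}\HH(P/k)$ is a filtered algebra with $S^1$-action. Its associated graded algebra $\bigoplus_a\Omega^a_{P/k}[a]$ lies in a $1$-category, so the action on it is canonically trivial. Put
\[F^\bullet\HC^-=(F^\bullet\HH)^{hS^1},\qquad F^\bullet\HP=(F^\bullet\HH)^{tS^1},\]
and call these the \emph{Hodge filtrations}. Further put
\[\cH(P)=\tau^B_{\geq0}F^\bullet\HC^-(P/k),\qquad\Fil^i_\HKR\HP(P/k)=\tau^B_{\geq2i}F^\bullet\HP(P/k).\]
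Then $\pi_0^B\cH(P)$ is the de Rham algebra $\cD(P):=\Omega^{\geq\bullet}_{P/k}$. This gives a map of filtered algebras $\pi\colon\cH(P)\to\cD(P)$.

We extend $F^\bullet\HH$, $\cD$, $\cH$ and $\Fil^i_\HKR\HP$ to all maps $k\to R$ of animated rings by sifted colimits in complete filtrations. Thus $\cD(R)$ is $\hdr{R/k}$ with its Hodge filtration. We continue to define $F^\bullet\HC^-$ and $F^\bullet\HP$ by the formulas above. They are complete, because $F^a\HH$ is $a$-connective. There are natural maps $\cH(R)\to F^\bullet\HC^-(R/k)$ and $\cH(R)\to\Fil^0_\HKR\HP(R/k)$, and $\Fil^\bullet_\HKR\HP(R/k)$ is a multiplicative filtration mapping to $F^\bullet\HP(R/k)$.

With $M=\wedge^aL_{R/k}$, there are natural identifications of $R$-modules
\begin{equation}\label{graded}
\begin{aligned}
\gr^a\cD&=M[-a],&\gr^a\cH&=\bigoplus_{0\leq j\leq a}M[a]t^j,\\
\gr^a\HH&=M[a],&\gr^a\Fil^i_\HKR\HP&=\bigoplus_{j\leq a-i}M[a]t^j,
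\end{aligned}
\end{equation}
and $\gr^a\pi$ is the projection to the summand $j=a$. The powers of $t$ in \eqref{graded} are bounded above, so the additional completion along the Tate filtration in \cite{Ant19} has no effect. See \cite{AP26} for the comparison with the other constructions of the HKR-filtration.

For fixed $k$, the functor $\cD$ from animated $k$-algebras to filtered $k$-algebras preserves all colimits. Indeed, it preserves sifted colimits by construction and finite coproducts by the K\"unneth formula. We write $\cD(R)\Lt$ for the completion of $(F^\bullet\cD(R))^{tS^1}$. This is $\hdr{R/k}\Lt$ with its Hodge filtration. All these functors satisfy Zariski descent, and we extend them to derived schemes as in \cite[Appendix A]{Bal23}.
\end{construction}

\begin{definition}
Let $A\to R$ be a map of animated $k$-algebras. A \emph{splitting of $R$ along $A$} is a lift of the map of filtered $k$-algebras $\cD(A)\to\cD(R)$ through $\pi\colon\cH(R)\to\cD(R)$. For $A=R$ we speak of a \emph{splitting of $R$}. Splittings of diagrams of algebras are defined in the same way, in the category of diagrams.
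\end{definition}

The next proof uses Hochschild homology relative to the de Rham complex. The analogous description of $F^\bullet\HH$ as Hochschild homology relative to infinitesimal cohomology is due to Antieau \cite[Section 9]{Ant25}.

\begin{proposition}\label{sigma}
Let $m\geq1$ and let $m!$ be invertible in $\pi_0k$. Then the projection $\cD(R)\to\cD(R)/F^{m+1}$ lifts, naturally in $R$, to a map of filtered $k$-algebras $\cD(R)\to\cH(R)/F^{m+1}$.
\end{proposition}
\begin{proof}
All functors involved preserve sifted colimits in the pair $(k,R)$. So it suffices to construct the lift naturally for discrete $\Z[1/m!]$-algebras $k$ and finitely generated polynomial $k$-algebras $P$.

Write $\Omega=\cD(P)$ and $V=\Omega^1_{P/k}$. Regard $P=\Omega/F^1$ as a filtered $\Omega$-algebra, and let $Q=\HH(P/\Omega)$ be its tensor with $S^1$ in commutative $\Omega$-algebras. We only need $Q/F^{m+1}$, so we do not complete. There are natural equivariant algebra maps
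\[\Omega\longrightarrow Q,\qquad\HH(P/k)\longrightarrow F^0Q,\]
where the action on $\Omega$ is trivial.

Let $\Sym_P$ denote the free commutative graded $P$-algebra, and give $V$ weight $1$. Since $m!$ is invertible, $\Sym_P(V[-1])\to\gr\,\Omega$ is an equivalence in weights $\leq m$. For any $W$ we have $P\otimes_{\Sym_P(W)}P\simeq\Sym_P(W[1])$, and therefore $\HH(P/\Sym_P(W))\simeq\Sym_P(W[2])$. Hence
\[\gr^aQ\simeq\Sym^a_P(V[1])\simeq(\wedge^aV)[a]\qquad(a\leq m).\]
So $Q/F^{m+1}$ is the Whitehead tower of the algebra $Q'=F^0Q/F^{m+1}Q$, and $\pi_*Q'$ is the exterior algebra on $V$ truncated above degree $m$.

We claim that $\tau_{\leq m}\HH(P/k)\to Q'$ is an equivalence. It is an isomorphism on $\pi_0$. By multiplicativity and the HKR-theorem it remains to treat $\pi_1$. Grade everything by polynomial degree, with the variables and their differentials in degree $1$. The map $k\to F^0\Omega$ is an equivalence in polynomial degrees $\leq1$. Hence so is $\HH(P/k)\to\HH(P/F^0\Omega)=F^0Q$. The same holds for $F^0Q\to Q'$, because $F^aQ$ vanishes in polynomial degrees $<a$. Both groups $\pi_1$ are free $P$-modules with a basis in degree $1$, and the claim follows.

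Passing to Whitehead towers gives a natural equivariant equivalence $F^\bullet\HH(P/k)/F^{m+1}\simeq Q/F^{m+1}$. We obtain a natural map of filtered algebras
\[\Omega\longrightarrow(Q/F^{m+1})^{hS^1}\simeq F^\bullet\HC^-(P/k)/F^{m+1}.\]
The source is connective for the Beilinson $t$-structure. So this map lifts uniquely to the connective cover of the target, which is $\cH(P)/F^{m+1}$. The composite with $\pi$ is a map of differential graded algebras $\Omega^*_{P/k}\to\Omega^{\leq m}_{P/k}$ that is the identity on $P$. It is therefore the projection.
\end{proof}

\begin{corollary}\label{few}
Let $m!$ be invertible in $\pi_0k$. Then the algebras $R$ with $\wedge^aL_{R/k}=0$ for all $a>m$ admit a natural splitting. This applies to $\Poly^{\leq m}_k$, and to all smooth algebras of relative dimension at most $m$.
\end{corollary}
\begin{proof}
For such $R$ we have $F^{m+1}\cH(R)=0=F^{m+1}\cD(R)$ by \eqref{graded} and completeness.
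\end{proof}

\begin{remark}\label{rational}
Over $\Q$ the proof of Proposition \ref{sigma} works with $m=\infty$, and gives a natural splitting of all algebras. Put $W=V[-1]$, and let $S^{\mathbb C}$ be the cofibre of $S^1_+\to S^0$. On associated gradeds, $\Omega\to Q$ is $\Sym_P$ of the equivariant map $W\to W\otimes S^{\mathbb C}\simeq W[2]$, which is multiplication by the Euler class $t$. So for this splitting the equivariant map $\gr^a\cD(R)\to\gr^a\HH(R/k)$ is $t^a$ times an equivalence, for every $R$.
\end{remark}

\section{Main Theorem}\label{mainsection}

We first explain why a splitting is all we need.

\begin{proposition}\label{decomposition}
Let $s$ be a splitting of $R$. Assume that $L_{R/k}$ has finite projective amplitude, or that $s$ is the splitting of Remark \ref{rational}. Then $s$ induces an equivalence of filtered $k^{tS^1}$-algebras
\[\Phi\colon\cD(R)\Lt\xrightarrow{\ \sim\ }F^\bullet\HP(R/k).\]
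It also induces equivalences $\prod_{n\geq i}\hdr{R/k}[2n]\simeq\Fil^i_\HKR\HP(R/k)$, compatible with $\Phi$ and with varying $i$. All of these are functorial in $(R,s)$.
\end{proposition}
\begin{proof}
The composite $\cD(R)\to\cH(R)\to F^\bullet\HC^-(R/k)$ is adjoint to an equivariant map of filtered algebras $\cD(R)\to F^\bullet\HH(R/k)$, with trivial action on the source. We define $\Phi$ by applying the Tate construction and completing.

Fix $a$ and put $M=\wedge^aL_{R/k}$. The map $\gr^0s$ is the identity of $R$, so $\gr^as$ is $R$-linear. By \eqref{graded}, the equivariant map $f\colon M[-a]\to M[a]$ on $\gr^a$ has the form
\begin{equation}\label{triangular}
f=\sum_{j=0}^af_jt^j,\qquad f_j\colon M\to M[2(a-j)]\ \text{$R$-linear},\qquad f_a=\id.
\end{equation}
We must show that $f^{tS^1}$ is an equivalence. In the rational case this follows from Remark \ref{rational}.

In the other case $M$ has finite Tor-amplitude, so $M_l=M\otimes_R\tau_{\leq l}R$ is bounded for every $l$. The homotopy groups of $M_l^{tS^1}$ are therefore $(\pi_*M_l)[t^{\pm1}]$. On them $f$ induces $t^a(1+N)$ with $N=\sum_{j<a}f_jt^{j-a}$. The operator $N$ is nilpotent, because each $f_j$ with $j<a$ strictly changes the degree in $\pi_*M_l$, always in the same direction. Thus $(f\otimes_R\tau_{\leq l}R)^{tS^1}$ is an equivalence. The fibre of $M\to M_l$ is $(l+1)$-connective. Hence homotopy orbits as well as homotopy fixed points preserve the limit $M\simeq\lim_lM_l$, and so does the Tate construction. It follows that $f^{tS^1}$ is an equivalence, and therefore so is $\Phi$.

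For the second statement, multiply $\cD(R)\to\cH(R)\to\Fil^0_\HKR\HP(R/k)$ by the classes $t^{-n}\in\pi_{2n}\Fil^n_\HKR\HP(\Z/\Z)$. This gives maps
\[\Big(\bigoplus_{n\geq i}\cD(R)t^{-n}\Big)^\wedge\longrightarrow\Fil^i_\HKR\HP(R/k),\]
compatible as $i$ varies. They are compatible with $\Phi$, since $\Phi$ is $\Z^{tS^1}$-linear. By \eqref{graded} and \eqref{triangular}, they are given on $\gr^a$ by a unitriangular matrix. Only finitely many summands contribute to each homotopy group, because $M$ is connective. So these maps are equivalences. Finally, each $L\Omega^{\leq m}_{R/k}$ is bounded below, so the source has underlying object
\[\lim_m\bigoplus_{n\geq i}L\Omega^{\leq m}_{R/k}[2n]\simeq\lim_m\prod_{n\geq i}L\Omega^{\leq m}_{R/k}[2n]\simeq\prod_{n\geq i}\hdr{R/k}[2n].\qedhere\]
\end{proof}

To construct splittings, we approximate an animated $k$-algebra $R$ by
\[R^{(m)}:=\colim_{P\in\Poly_k^{\leq m},\ P\to R}P,\]
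where the colimit is taken in animated $k$-algebras.

\begin{lemma}\label{along}
If $m!$ is invertible in $\pi_0k$, then every $R$ has a splitting along $R^{(m)}$, naturally in $R$.
\end{lemma}
\begin{proof}
Since $\cD$ preserves colimits, Corollary \ref{few} gives a natural map
\[\cD(R^{(m)})\simeq\colim_{P\to R}\cD(P)\longrightarrow\colim_{P\to R}\cH(P)\longrightarrow\cH(R).\]
Its composite with $\pi$ is the map induced by $R^{(m)}\to R$.
\end{proof}

\begin{proposition}\label{existence}
Let $U_0,\dots,U_c$ and $d<\infty$ be as in Definition \ref{delta}, and let $(d+1)!$ be invertible in $\pi_0k$. Then the diagram $S\mapsto R_S:=\cO(U_S)$ admits a splitting.
\end{proposition}
\begin{proof}
\emph{The case $d\geq1$.} Put $m=d+1$. By Lemma \ref{along} it suffices to find a section of the map of diagrams $R^{(m)}_S\to R_S$. We construct it by induction on $|S|$.

Suppose that the section is defined on the proper non-empty subsets of $S$, and let $A=\colim_{\emptyset\neq T\subsetneq S}R_T$. It makes $R_S^{(m)}\to R_S$ a map of $A$-algebras, and extending it to $S$ means finding an $A$-algebra section of this map. Each $R_T\to R_S$ comes from an open immersion, so $L_{R_T/k}\otimes_{R_T}R_S\simeq L_{R_S/k}$. The nerve of the indexing poset is the boundary of an $(|S|-1)$-simplex. The cotangent complex commutes with colimits, so
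\[L_{R_S/A}\simeq L_{R_S/k}[|S|-1].\]
This has projective amplitude at most $d$. By Theorem \ref{approximation}, the fibre of $R_S^{(m)}\to R_S$ is $d$-connective. The section now exists by Lemma \ref{section}.

\emph{The case $d=0$.} Here the diagram is a single algebra $R$, and $L_{R/k}$ is projective. We use a variant of Elkik's trick of passing to the normal bundle \cite{Elk73}.

Choose a polynomial algebra $P=k[x_i:i\in I]$ and a map $P\to R$, $x_i\mapsto r_i$, that is surjective on $\pi_0$. The algebra $P$ is a coproduct of copies of $k[x]$. So Corollary \ref{few} with $m=1$ gives a splitting of $R$ along $P$.

Since $L_{R/k}$ is projective, we can choose a decomposition $L_{P/k}\otimes_PR\simeq L_{R/k}\oplus N$, under which $dx_i$ corresponds to a pair $(dr_i,n_i)$. Let $B=\LSym_R(N)$ be the free animated $R$-algebra on $N$, with its augmentation to $R$. Define $P\to B$ over $R$ by $x_i\mapsto r_i+n_i$. The induced map
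\[L_{P/k}\otimes_PR\longrightarrow L_{B/k}\otimes_BR\simeq L_{R/k}\oplus N\]
is the chosen decomposition. Thus $L_{B/P}\otimes_BR=0$, and Lemma \ref{etale} gives a splitting of $R$ along $B$. Restricting it along $R\to B$ gives a splitting of $R$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{hkr}]
If $d=\delta(X/k)$ is finite, apply Proposition \ref{decomposition} to the splitting of Proposition \ref{existence} and take the limit over $S$. By Zariski descent this gives the required equivalences for $X$. If $\delta(X/k)=\infty$, then $k$ is a $\Q$-algebra, and we apply descent to the natural splitting of Remark \ref{rational}.

The filtration is exhaustive exactly when, for every $j$, the map
\[\colim_{i\to-\infty}\prod_{n\geq i}\pi_{j-2n}\hdr{X/k}\longrightarrow\prod_{n\in\Z}\pi_{j-2n}\hdr{X/k}\]
is bijective. This holds if and only if $\pi_l\hdr{X/k}=0$ for $l\gg0$.
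\end{proof}

\begin{remark}
By Corollary \ref{few} and Proposition \ref{decomposition}, both conclusions also hold, naturally, for every smooth $X$ of relative dimension at most $m$ when $m!$ is invertible. In particular, the splitting of periodic cyclic homology in \cite[Theorem 1.1(2)]{Mat26} holds for $\dim X<p$, with no hypothesis on properness or ramification. The additive part of this remark also follows from the classical HKR-map, as in \cite{Yek02}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{classical}]
In 1) we have $\delta=0$, and $\hdr{R/k}$ is the ordinary de Rham complex, which is bounded. In 2) write $R=P/I$ with $P=k[x_1,\dots,x_r]$. Then $L_{R/k}$ is the complex of projective modules $I/I^2\to\Omega^1_{P/k}\otimes_PR$, so $\delta\leq1$. The complex $\wedge^aL_{R/k}[-a]$ has terms $\Gamma^{a-j}(I/I^2)\otimes_P\Omega^j_{P/k}$ in degree $-j$, with $0\leq j\leq r$. So $\hdr{R/k}$ is bounded here as well. In both cases the algebra map $\hdr{R/k}\otimes_\Z\Z^{tS^1}\to\hdr{R/k}\Lt$ is an equivalence, which gives the statements about $\HP_*$.

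For cyclic homology, let $R$ be smooth and put $C=\HC(R/k)[2]$, the cofibre of $\HC^-\to\HP$. Filter it by $\Fil^iC=\tau^B_{\geq2i}\big((F^\bullet\HH)_{hS^1}[2]\big)$. Then $\gr^iC=\Omega^{<i}_{R/k}[2i]$, the map from $\gr^i_\HKR\HP=\Omega^*_{R/k}[2i]$ is the projection, and $\Fil^iC$ is $(i+1)$-connective.

The group $\pi_{n+2}\gr^iC$ vanishes for $i>n+1$. For $i=n+1$ it is $\Omega^n/d\Omega^{n-1}$, and it equals $\pi_{n+2}\Fil^{n+1}C$ by connectivity. For $i\leq n$ it is $H^{2i-n-2}_\dR(R/k)$, and Theorem \ref{hkr} lifts it linearly to $\pi_{n+2}\Fil^i_\HKR\HP$, hence to $\pi_{n+2}\Fil^iC$. So the spectral sequence degenerates, and these lifts split the resulting finite filtration of $\pi_{n+2}C=\HC_n(R/k)$.
\end{proof}

\section{Multiplicative Structure}\label{mult}

We now show that the prime $p=d+1$ is needed in Theorem \ref{main}. The obstruction comes from the identity $P^0t=t$ in the cohomology of $BS^1$. The same identity prevents the Tate filtration from being symmetric monoidal \cite[Warning 6.1.8]{BL22}, \cite{AP26}. It is closely related to the class in $\Ext^{p-1}(\mathrm{Fr}^*V,\wedge^pV)$ that Petrov \cite{Pet23} attaches to a vector bundle $V$, although we do not use his results.

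We use the Steenrod operations $P^i$, $i\in\Z$, of degree $-2i(p-1)$ on the homotopy groups of a commutative $\mathbb F_p$-algebra \cite{May70}. For $p=2$ we put $P^i=Sq^{2i}$. They are natural and additive, and they satisfy the Cartan formula. On classes of degree $0$ the operation $P^0$ is the $p$-th power. In a graded algebra they multiply weights by $p$. Finally $P^0t=t$, $P^1t=t^p$, and all other Steenrod operations vanish on $t$.

\begin{proposition}\label{example}
Let $\kappa$ be a field of characteristic $p$. Put $k=\kappa[z_0,\dots,z_p]$, let $V$ be the kernel of $(z_0,\dots,z_p)\colon k^{p+1}\to k$, and let $R=\LSym_k(V)$. Then $L_{R/k}$ has projective amplitude at most $p-1$, and $\cD(R)\Lt$ and $F^\bullet\HP(R/k)$ are not equivalent as filtered $k^{tS^1}$-algebras.
\end{proposition}
\begin{proof}
The Koszul complex gives a finite free resolution of $V$ of length $p-1$, and $L_{R/k}\simeq R\otimes_kV$. This proves the first claim.

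Put $K=k^{tS^1}$, and consider the graded commutative $k$-algebras
\[G=\bigoplus_a(\wedge^aV)[-a],\qquad H=\bigoplus_a(\wedge^aV)[a].\]
Each $\wedge^aV$ is perfect over $k$. So the associated gradeds of the two filtered algebras are $R^{tS^1}\otimes_kG$ and $R^{tS^1}\otimes_kH$. Suppose that there is an equivalence $\Phi$. Let $\epsilon\colon R^{tS^1}\to K$ be induced by the augmentation of $R$. Base change along $\epsilon$ on the target, and along $\epsilon\circ\gr^0\Phi$ on the source, gives an equivalence of graded $K$-algebras
\[\psi\colon K\otimes_kG\longrightarrow K\otimes_kH.\]
In weight $1$ it has the form $\sum_{j\geq0}\varphi_jt^{1-j}$ with $\varphi_j\in\Ext^{2j}_k(V,V)$. Only $\varphi_0$ acts non-trivially on homotopy groups, so $\varphi_0$ is an automorphism of $V$.

Let $U=\mathbb A^{p+1}_\kappa\setminus\{0\}$, with projection $q\colon U\to\PP^p_\kappa$. By the Euler sequence, $V|_U=q^*\Omega^1_{\PP^p}$. Hence $H^i(U,V)=\bigoplus_nH^i(\PP^p,\Omega^1(n))$. This vanishes unless $i\in\{0,1,p\}$, and $H^1(U,V)$ is spanned by the pullback $y$ of the hyperplane class $h\in H^1(\PP^p,\Omega^1)$. Moreover $y^p\neq0$ in $H^p(U,\wedge^pV)$, because $h^p\neq0$ and $q^*$ is split injective.

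Now tensor $\psi$ over $k$ with $R\Gamma(U,\cO)$. This replaces $\wedge^aV$ by $R\Gamma(U,\wedge^aV)$ in $G$ and $H$. The class $y$ defines an element $y_G$ of degree $-2$ in the source and an element $y_H$ of degree $0$ in the target, both of weight $1$.

The element $y_G$ is the image of $h$ under an algebra map from $\bigoplus_aR\Gamma(\PP^p,\Omega^a)[-a]$. There $P^0h$ lies in $H^{2-p}(\PP^p,\Omega^p)=0$. Hence $P^0y_G=0$.

On the other hand,
\[\psi(y_G)=\lambda\,t\,y_H+t^{1-j}y',\qquad\lambda\in\kappa^\times,\]
where the second term occurs only for odd $p$, with $j=(p-1)/2$ and $y'\in H^p(U,V)$. By the Cartan formula,
\[P^0(\lambda\,t\,y_H)=\lambda^p\big(t\,y_H^p+t^p\,P^{-1}y_H\big).\]
For degree reasons $P^i(t^{1-j})$ is a multiple of $t^{1-j+i(p-1)}$. So $P^0(t^{1-j}y')$ only involves powers of $t$ with exponent congruent to $1-j\not\equiv1$ modulo $p-1$. Thus the coefficient of $t$ in $P^0\psi(y_G)$ is $\lambda^py_H^p\neq0$. This contradicts $P^0\psi(y_G)=\psi(P^0y_G)=0$.
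\end{proof}

For $p=2$, the algebra $R$ is the hypersurface $k[x_0,x_1,x_2]/(z_0x_0+z_1x_1+z_2x_2)$. The additive counterexample below is a finite approximation to the example $B\mu_p$ of \cite{ABM21}.

\begin{proposition}\label{additive}
Let $\kappa$ be a field of characteristic $p$, and let $\rho\colon X\to\PP^p_\kappa$ be the $\mathbb G_m$-torsor associated with $\cO(p)$. Then $\delta(X/\kappa)\leq p$, and the map $\pi_0\Fil^p_\HKR\HP(X/\kappa)\to\HP_0(X/\kappa)$ is not injective.
\end{proposition}
\begin{proof}
The scheme $X$ is smooth, separated and covered by $p+1$ affines, so $\delta\leq p$.

By the projective bundle formula, $\HP_0(\PP^p/\kappa)=\kappa[x]/x^{p+1}$ with $x=1-\mathrm{ch}(\cO(1))$. The de Rham cohomology of $\PP^p$ is even. So the HKR-filtration induces a multiplicative filtration on this ring, with associated graded $\kappa[h]/h^{p+1}$. The nilpotent element $x$ lies in $\Fil^1$. Since $x^p\neq0$, its leading term is a non-zero multiple of $h$. Therefore $\rho^*x^p\in\pi_0\Fil^p_\HKR\HP(X/\kappa)$ has as leading term a non-zero multiple of $\rho^*h^p$.

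The transition functions of $X$ are $p$-th powers. So the form $d\log u$ of a local fibre coordinate $u$ is globally defined. The part of $\rho_*\Omega^*_X$ of $\mathbb G_m$-weight $0$ is then the direct sum of complexes $\Omega^*_{\PP^p}\oplus\Omega^*_{\PP^p}\,d\log u$. Hence $\rho^*h^p\neq0$, and $\rho^*x^p$ is non-zero in $\pi_0\Fil^p_\HKR$. But in $\HP_0(X/\kappa)$ we have $\rho^*x^p=1-\mathrm{ch}(\rho^*\cO(p))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $(d+1)!$ is invertible in $\Lambda$, apply Theorem \ref{main}. Otherwise $\Lambda$ has a residue field $\kappa$ of some characteristic $p\leq d+1$, and Proposition \ref{example} gives a counterexample with $\delta\leq p-1\leq d$. If $d!$ is not invertible, we can take $p\leq d$ and apply Proposition \ref{additive}.
\end{proof}

\appendix

\section{Approximation in Few Variables}\label{approx}

We use the following facts from \cite[Section 25.3.6]{Lur18} about a map $f\colon A\to B$ of animated rings.
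\begin{enumerate}[label=(C\arabic*)]
\item If $\pi_0f$ is an isomorphism, then the fibre of $f$ is $j$-connective if and only if $L_{B/A}$ is $(j+1)$-connective.
\item If the fibre of $f$ is $j$-connective with $j\geq1$, then $B\otimes_A\mathrm{cofib}(f)\to L_{B/A}$ has $(j+2)$-connective fibre.
\end{enumerate}

\begin{theorem}\label{approximation}
Let $m\geq2$ and let $m!$ be invertible in $\pi_0k$. For every animated $k$-algebra $R$, the fibre of $R^{(m)}\to R$ is $(m-1)$-connective.
\end{theorem}

The idea is that the cotangent complex is built from cells, and that a cell of dimension $j$ involves at most $j+1$ elements of $R$. To make this precise, define a \emph{natural module} $M$ to be a functorial assignment of a connective $R$-module $M(R)$ to each animated $k$-algebra $R$. Colimits and tensor products of natural modules are formed objectwise. Examples are $L(R)=L_{R/k}$ and
\[Y_a(R)=R\otimes\Sigma^\infty_+\Map_k(k[x_1,\dots,x_a],R)=R\otimes\Sigma^\infty_+(\Omega^\infty R)^a.\]

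\begin{definition}
Let $\cT$ be the smallest class of natural modules that is closed under colimits, retracts and extensions, and that contains all $(m+1)$-connective natural modules and all $Y_a[j]$ with $0\leq a\leq j$.
\end{definition}

\begin{lemma}\label{cells}
The natural module $L[1]$ lies in $\cT$.
\end{lemma}
\begin{proof}
The class $\cT$ has three further closure properties.
\begin{enumerate}[label=(\alph*)]
\item It is closed under tensor products. This can be checked on generators, where $Y_a\otimes Y_b\simeq Y_{a+b}$.
\item If $M\in\cT$ and $M\to N$ has $(m+1)$-connective fibre, then $N\in\cT$.
\item If $M_\bullet$ is a simplicial natural module with $M_n[n]\in\cT$ for all $n$, then $|M_\bullet|\in\cT$. Indeed, the $n$-th graded piece of the skeletal filtration is a retract of $M_n[n]$.
\end{enumerate}

Put $\Lambda=\Z[1/m!]$. For a finite free $\Lambda$-module $A$ we have $H_j(BA;\Lambda)=\wedge^j_\Lambda A$. The formula
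\[[a_1|\cdots|a_j]\longmapsto\tfrac1{j!}\,a_1\wedge\dots\wedge a_j\]
defines a natural chain map from the bar complex to $\bigoplus_{j\leq m}(\wedge^j_\Lambda A)[j]$. It is an isomorphism on homology in degrees $\leq m$. Extending by sifted colimits, we get for every connective $\Lambda$-module $A$ a natural map
\[\Lambda\otimes\Sigma^\infty_+B\Omega^\infty A\longrightarrow\bigoplus_{j\leq m}(\wedge^j_\Lambda A)[j]\]
with $(m+1)$-connective fibre.

Take $A=R$ and apply $R\otimes_\Lambda-$. The source becomes the realization of a simplicial natural module with terms $Y_n$, so it lies in $\cT$ by (c). By (b) the target lies in $\cT$, and so does its retract $(R\otimes_\Lambda R)[1]$. Here and below, $R$ acts through the first factor.

Next, $R\otimes_kR$ is the realization of the bar construction with terms $R\otimes_\Lambda k^{\otimes_\Lambda n}\otimes_\Lambda R$. Each term is a colimit of copies of $R\otimes_\Lambda R$. So $(R\otimes_kR)[1]\in\cT$. By (a), $R^{\otimes_k(n+1)}[n]\in\cT$ for all $n\geq0$. By (c), the realization $\HH(R/k)$ of the cyclic bar construction lies in $\cT$.

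Finally, for a polynomial algebra $P$ over a discrete $\Lambda$-algebra, the HKR-map
\[a_0\otimes\dots\otimes a_j\longmapsto\tfrac1{j!}\,a_0\,da_1\cdots da_j\qquad(j\leq m)\]
is a natural $P$-linear chain map, and an isomorphism on homology in degrees $\leq m$. Extending by sifted colimits in the pair $(k,R)$ gives a map of natural modules $\HH(-/k)\to\bigoplus_{j\leq m}(\wedge^jL)[j]$ with $(m+1)$-connective fibre. By (b) the target lies in $\cT$, and so does its retract $L[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approximation}]
Let $B$ be a discrete $k$-algebra. A map $R^{(m)}\to B$ is a natural transformation $\Map_k(P,R)\to\Map_k(P,B)$ of functors in $P\in\Poly_k^{\leq m}$. This is the same as a map of sets $\pi_0R\to B$ that commutes with all polynomial operations in at most $m$ variables. Since $m\geq2$, this is just a $k$-algebra map. So $R^{(m)}\to R$ is an isomorphism on $\pi_0$. By (C1) it remains to show that $L_{R/R^{(m)}}$ is $m$-connective.

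For a natural module $M$, let $c(M)$ be the cofibre of
\[\colim_{P\in\Poly_k^{\leq m},\ P\to R}R\otimes_PM(P)\longrightarrow M(R).\]
The cotangent complex commutes with colimits, so $c(L)\simeq L_{R/R^{(m)}}$. The functor $c$ preserves colimits. Hence the class of those $M$ for which $c(M)$ is $(m+1)$-connective is closed under colimits, retracts and extensions. It contains all $(m+1)$-connective $M$, and in particular the $Y_a[j]$ with $m<a\leq j$. For $a\leq m$ we have $c(Y_a)=0$, because the colimit of the spaces $\Map_k(k[x_1,\dots,x_a],P)$ over all $P\to R$ is $\Map_k(k[x_1,\dots,x_a],R)$. So this class contains $\cT$. By Lemma \ref{cells}, $c(L)[1]$ is $(m+1)$-connective.
\end{proof}

\section{Lifting Lemmas}\label{lifting}

The first lemma is standard obstruction theory.

\begin{lemma}\label{section}
Let $d\geq1$, and let $E\to B$ be a map of animated $A$-algebras with $d$-connective fibre. If $L_{B/A}$ has projective amplitude at most $d$, then $E\to B$ has an $A$-algebra section.
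\end{lemma}
\begin{proof}
We construct a tower of $E$-algebras $E_n$, starting from $E_0=B$, such that $E\to E_n$ has $(d+n)$-connective fibre. Given $E_n$, the module $L_{E_n/E}$ is $(d+n+1)$-connective by (C1). Let $E_{n+1}$ be the square-zero extension of $E_n$ by $L_{E_n/E}[-1]$ that is classified by the universal derivation. The cofibre of $E\to E_{n+1}$ is the fibre of $E_n/E\to L_{E_n/E}$. It is $(d+n+2)$-connective, by (C2) and because $E_n/E\to E_n\otimes_EE_n/E$ has $(2(d+n)+1)$-connective fibre. This completes the construction, and $E\simeq\lim_nE_n$.

The obstruction to lifting an $A$-algebra map $B\to E_n$ to $E_{n+1}$ is a map $L_{B/A}\to L_{E_n/E}$. It is null, since the target is $(d+1)$-connective. So the identity of $B$ lifts through the whole tower.
\end{proof}

The second lemma uses completion by descent, in the sense of Carlsson \cite{Car08}.

\begin{lemma}\label{etale}
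Let $P\to B\to R$ be maps of animated $k$-algebras such that $P\to R$ is surjective on $\pi_0$ and $L_{B/P}\otimes_BR=0$. If $R$ has a splitting along $P$, then it has a splitting along $B$.
\end{lemma}
\begin{proof}
Regard $R$ as a filtered algebra with $F^1R=0$. For a filtered algebra $A$ with a map to $R$, put
\[C(A)=\Tot\big(R^{\otimes_A(\bullet+1)}\big).\]
There is a natural map $A\to C(A)$. If $J$ is the fibre of $A\to R$, then the fibre of the map from $A$ to the $n$-th partial totalization is $J^{\otimes_A(n+1)}$. Suppose that $\gr^0A\to R$ is an equivalence. Then this fibre has no graded pieces in weights $\leq n$, so $A\simeq C(A)$. This applies to $\cH(R)$ and to $\cD(R)$.

We claim that $C(\cD(P))\to C(\cD(B))$ is an equivalence. Since $R^{\otimes_A(n+1)}\simeq(R\otimes_AR)^{\otimes_Rn}$, it suffices to show that $R\otimes_{\cD(P)}R\to R\otimes_{\cD(B)}R$ is an equivalence on associated gradeds. Put $T_P=R\otimes_PR$ and $T_B=R\otimes_BR$. The graded algebra $\gr\,\cD(P)$ is an augmented $P$-algebra, so
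\[\gr\big(R\otimes_{\cD(P)}R\big)\simeq T_P\otimes_{T_P\otimes_P\gr\,\cD(P)}T_P,\]
and likewise for $B$.

Both $T_P$ and $T_B$ have $\pi_0=\pi_0R$. From $T_B\simeq T_P\otimes_{B\otimes_PB}B$ we get $L_{T_B/T_P}\simeq L_{B/P}[1]\otimes_BT_B=0$. So $T_P\simeq T_B$ by (C1). Moreover $R\otimes_P\gr\,\cD(P)\to R\otimes_B\gr\,\cD(B)$ is an equivalence, because in weight $a$ it is a shift of $\wedge^a$ of the equivalence $R\otimes_PL_{P/k}\to R\otimes_BL_{B/k}$. This proves the claim.

A splitting along $P$ now gives
\[\cD(B)\longrightarrow C(\cD(B))\simeq C(\cD(P))\longrightarrow C(\cH(R))\simeq\cH(R).\]
By naturality of $C$, its composite with $\pi$ is the canonical map $\cD(B)\to\cD(R)$.
\end{proof}

\end{document}
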